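\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\G}{\operatorname{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rank}{rank}
\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corollary}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Definition}[Th]{Definition}
\newtheorem{Example}[Th]{Example}

\begin{document}
\title{On the $\mu$-invariants of Selmer groups over generic Kummer towers}
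\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenberg conjectured that the $\mu$-invariant of an elliptic curve can be removed by an isogeny. We prove the analogous statement over almost all false Tate curve extensions, and over their pro-$p$ counterparts, for every odd prime $p$, every number field and Galois representations of any dimension. Over these extensions we determine the refined $\mu$-invariants of every lattice. For an ordinary abelian variety, $\mu$ measures the excess of its Faltings height in its isogeny class. For an ordinary eigenform over a pro-$p$ tower, $\mu$ equals the degree of alignment of Ray and Sujatha, and vanishes when the lattice is not aligned.
\end{abstract}
\maketitle

\section{Introduction}
The $\mu$-invariant of a Selmer group depends on a choice of Galois stable lattice. Its variation under isogeny was computed by Schneider \cite{schneider} and Perrin-Riou \cite{perrinriou}, and by Howson \cite{howsonEC} for elliptic curves over their division towers. Drinen \cite{drinen1} showed that every finite Galois submodule gives a lower bound for it. The basic question is whether $\mu$ has any other source. Greenberg \cite[Conjecture 1.11]{greenberg99} predicted that it does not for elliptic curves over the cyclotomic $\Z_p$-extension of $\Q$: some curve in each isogeny class should have $\mu=0$.

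Ray and Sujatha \cite{raysujatha} took up this question for residually reducible eigenforms over admissible pro-$p$ $p$-adic Lie extensions of $\Q$. They introduced refined $\mu$-invariants and divided lattices into \emph{aligned} and \emph{skew} ones. They bounded $\mu$ from below by the degree of alignment, under a liftability condition. They also bounded the $\mu$-multiplicity by $1$, assuming that an unramified Iwasawa module has $\mu=0$. Their examples suggest that skew lattices have $\mu=0$.

Upper bounds are the difficult part. Over the cyclotomic extension of $\Q$, Greenberg and Vatsal \cite{GV} treated reducible residual representations of one parity. Geng and Zhai \cite{gengzhai} recently proved Greenberg's conjecture for each elliptic curve at all but finitely many primes; see \cite{pasol} for results on newforms. He and Yan \cite{heyan} proved its analytic form for $p=2,3$, and Lin and Yin \cite{linyin} have announced it for curves with a rational $p$-isogeny. Over general number fields the cyclotomic statement is false \cite{drinen2}. Results over noncommutative extensions have usually been deduced from cyclotomic ones, as in \cite{HV}, or compare two Selmer groups, as in \cite{lim}.

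In this article we answer the question completely over generic Kummer towers. Let $p$ be odd and let $k$ be a number field. Let $\chi$ be the $p$-adic cyclotomic character and $\omega$ the Teichm\"uller character, and fix
\[\theta\in\{\chi,\ \chi\omega^{-1}\}.\]
Put $k_0=k(\mu_p)$ in the first case and $k_0=k$ in the second. For a finite set $\Sigma$ of primes containing those above $p$, set $\cK_\Sigma=H^1(\G_{k,\Sigma},\Q_p(\theta))$. A nonzero $\alpha\in\cK_\Sigma$ cuts out an extension $k(\alpha)$ with $\Gal(k(\alpha)/k_0)\simeq\Z_p\rtimes\Z_p$. If $\theta=\chi$, then $\cK_\Sigma=\cO_{k,\Sigma}^\times\otimes\Q_p$ and $k(\alpha)$ is the false Tate curve extension $k(\mu_{p^\infty},\alpha^{1/p^\infty})$. If $\theta=\chi\omega^{-1}$, then $k(\alpha)/k$ is an admissible pro-$p$ extension of the kind studied in \cite{raysujatha}. \emph{Almost all} $\alpha$ means all $\alpha$ outside a closed set of Haar measure zero. For $k=\Q$ and $\theta=\chi$, this includes the integers $\prod_{\ell\in\Sigma}\ell^{e_\ell}$ for a set of exponent vectors of density one.

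Let $K/\Q_p$ be finite, with valuation ring $\cO$, uniformizer $\varpi$ and residue field $\F$. A \emph{filtered representation} is a representation $V$ of $\G_k$ over $K$ with a subspace $V_v^+$, stable under the decomposition group, for each $v\mid p$. For a stable lattice $T$, put $A=V/T$ and let $A_v^+$ be the image of $V_v^+$. For a finite $\cO[\G_k]$-submodule $W\subset A$, set
\begin{equation}\label{delta}
\delta(W)=[k_0:k]\sum_{v\mid p}[k_v:\Q_p]\len (W\cap A_v^+)-\sum_{w\mid\infty}\len H^0(k_{0,w},W).
\end{equation}
Here $v$ runs over primes of $k$, $w$ runs over places of $k_0$, and $\len$ is the $\cO$-length. This is the quantity in the isogeny formula. Put
\[\delta_n(A)=\max\{\delta(W): W\subset A[\varpi^n]\}.\]

\begin{Th}\label{main}
Fix $k$, $p$, $\theta$, $\F$, an integer $r$ and a finite set of primes $S_0$. There is a finite set $\Sigma_0$ such that, for every finite $\Sigma\supset\Sigma_0$, almost all $\alpha\in\cK_\Sigma$ have the following property. Let $k_\infty$ be $k(\alpha)$, or any admissible extension containing it (Definition \ref{admissible}). Let $V$ be any filtered representation of dimension at most $r$, unramified outside $S_0$, whose coefficient field has residue field $\F$.
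\begin{enumerate}
\item For every stable lattice, the dual Selmer group $X=\Sel(A/k_\infty)^\vee$ satisfies
\[\mu(X/\varpi^nX)=\delta_n(A)\qquad\text{for all }n\geq0.\]
Hence its refined $\mu$-invariants are $\mu_i=2\delta_i(A)-\delta_{i-1}(A)-\delta_{i+1}(A)$. If $\delta$ is bounded above on the finite submodules of $A$, then $X$ is torsion and $\mu(X)=\max_W\delta(W)$.
\item Some stable lattice in $V$ has $\mu(X)=0$.
\end{enumerate}
\end{Th}

No hypothesis is made on the residual representation, on cotorsion or on any cyclotomic $\mu$-invariant. In the two corollaries, $k_\infty$ is as in Theorem \ref{main}, for data $(\F,r,S_0)$ covering the representation in question.

\begin{Corollary}\label{abelian}
Every abelian variety $B/k$ is $k$-isogenous to one whose $p$-primary Selmer group over $k_\infty$ has $\mu=0$. If $\theta=\chi$ and $B$ has good ordinary reduction above $p$, then $\Sel(B/k_\infty)$ is cotorsion and
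\[\mu(B/k_\infty)=\frac{[k(\mu_p):\Q]}{\log p}\Bigl(h(B)-\min_{B'}h(B')\Bigr).\]
Here $h$ is the stable Faltings height, and $B'$ runs over the targets of $k$-isogenies from $B$ of $p$-power degree.
\end{Corollary}

\begin{Corollary}\label{forms}
Let $k=\Q$ and let $V$ be attached to a $p$-ordinary eigencuspform of weight at least $2$. For a stable lattice, let $n\geq0$ be maximal such that $A^+[\varpi^n]$ is $\G_\Q$-stable. Then $X$ is torsion over the Iwasawa algebra $\Lambda$, and the following hold.
\begin{enumerate}
\item Let $\theta=\chi\omega^{-1}$. If the lattice is aligned, that is, if $n\geq1$ and $A^+[\varpi]$ is odd, then $X[\varpi^\infty]$ is pseudo-isomorphic to $\Lambda/\varpi^n$. If it is skew or residually irreducible, then $\mu(X)=0$.
\item Let $\theta=\chi$. Then $X[\varpi^\infty]$ is pseudo-isomorphic to $(\Lambda/\varpi^n)^{(p-1)/2}$.
\end{enumerate}
\end{Corollary}

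We do not prove Greenberg's cyclotomic conjecture. The corank of a residual Selmer group can drop in passing from the cyclotomic tower to $k(\alpha)$, so our upper bounds do not descend. Nor does the theorem apply to a prescribed $\alpha$.

The heart of the proof is Theorem \ref{vanishing}: a mod-$\varpi$ module all of whose submodules have $\delta\leq0$ has cotorsion Selmer group over a generic tower. It is an arithmetic analogue of Faltings' theorem that a semistable bundle on a curve has no cohomology after a suitable twist \cite{faltings93}. Similar conditions on submodules govern Smith's work on twist families \cite{smith}. We lower the corank by adding auxiliary primes, an idea familiar from Ramakrishna \cite{ramakrishna} and Mazur--Rubin \cite{mazurrubin}. The obstruction that we use is modelled on the description of height pairings by mixed extensions \cite{nekovar}. The point that makes this work in all ranks is that the skew field of $\F[[\Z_p\rtimes\Z_p]]$ has centre $\F$. As a result, the values of a Selmer class span a submodule defined over $\F$, and one can argue by induction on the dimension.

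Section \ref{s2} fixes notation. Section \ref{s3} studies residual Selmer groups and their dependence on the tower. Section \ref{s4} contains the noncommutative algebra, and the vanishing theorem is proved in section \ref{s5}. The results above are deduced in section \ref{s6}, and section \ref{s7} gives examples.

\section{Preliminaries}\label{s2}
Finite sets of primes $S,S_0,\Sigma$ always contain the primes above $p$. Write $k_S$ for the maximal extension of $k$ unramified outside $S$ and $\infty$, with group $\G_{k,S}$, and $\G_v$ for a decomposition group at $v$. Let $k_\theta$ be the fixed field of $\ker\theta$. Then $\Gal(k_\theta/k)=\Delta\times\Gamma$, where $\Gamma=\Gal(k_\theta/k_0)\simeq\Z_p$ and $\Delta$ has order prime to $p$.

\begin{Definition}\label{admissible}
A Galois extension $k_\infty/k$ is \emph{admissible} if it contains $k_\theta$, is unramified outside a finite set, and $G=\Gal(k_\infty/k_0)$ is a uniform pro-$p$ group. We then write
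\[\cG=\Gal(k_\infty/k),\qquad \Lambda=\cO[[G]],\qquad\Omega=\F[[G]],\qquad R=\F[[\cG]],\]
and let $k_m$ be the fixed field of $G^{p^m}$.
\end{Definition}

Every finite prime has infinite decomposition group in $G$. So the number of primes of $k_m$ above it is $o([k_m:k])$. The ring $\Omega$ is a noetherian domain, and its graded ring for the maximal ideal is a polynomial ring \cite[Theorem 7.24]{DDMS}.

Since $H^i(\Delta\times\Gamma,\Q_p(\theta))=0$ for all $i$, restriction embeds $\cK_\Sigma$ in $\Hom(\G_{k_\theta},\Q_p)$. A subspace $\mathcal A\subset\cK_\Sigma$ of dimension $d$ therefore cuts out an extension $k(\mathcal A)/k_\theta$ with group $H\simeq\Z_p^d$, and $\mathcal A=\Hom(H,\Q_p)$. We call $k(\mathcal A)$ a \emph{Kummer tower}. Its group is
\[\cG=H\rtimes(\Delta\times\Gamma),\]
with action through $\theta$. Indeed, any lift of a topological generator of $\Delta\times\Gamma$ generates a complement to $H$, since it commutes with no nontrivial element of $H$. The group $G=H\rtimes\Gamma$ is uniform, so Kummer towers are admissible.

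Let $X$ be a finitely generated $\Lambda$-module. Modulo pseudo-null modules, $X[\varpi^\infty]\simeq\bigoplus_i(\Lambda/\varpi^i)^{\mu_i}$ \cite[Theorem 3.40]{venjakob}. The $\mu_i$ are the \emph{refined $\mu$-invariants} of \cite{raysujatha}, and $\mu(X)=\sum i\mu_i$. One has (see \cite[section 2]{lim})
\begin{equation}\label{structure}
\mu(X/\varpi^nX)=n\rank_\Lambda X+\sum_i\min(i,n)\mu_i .
\end{equation}
On modules killed by a power of $\varpi$, the function $\mu$ is additive, and it is the $\Omega$-rank on modules killed by $\varpi$. For $X$ killed by a power of $\varpi$, \cite[Th\'eor\`eme 2.1]{perbet} gives
\begin{equation}\label{growth}
\len X_{G^{p^m}}=\bigl(\mu(X)+o(1)\bigr)[k_m:k_0].
\end{equation}

Call a cofinitely generated discrete $\Lambda$-module \emph{negligible} if it is killed by a power of $\varpi$ and its dual has $\mu=0$. By \eqref{growth}, a module coinduced from a finite module over the decomposition group of a finite prime is negligible. For $w\nmid p$ and a finite $\cO[\G_v]$-module $N$, the group $H^1(k_{\infty,w},N)$ is finite, so this applies to all local cohomology away from $p$.

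A \emph{filtered module} is a finite $\cO[\G_k]$-module $M$ with a $\G_v$-stable submodule $M_v^+$ for each $v\mid p$. Put $M_v^-=M/M_v^+$. Submodules and quotients carry the induced filtrations. The dual $M^*=\Hom_\cO(M,K/\cO(\chi))$ is filtered by the annihilators of the $M_v^+$. Define $\delta(M)$ by \eqref{delta}, with $M_v^+$ in the first sum. As $p$ is odd,
\begin{equation}\label{additive}
\delta(M)=\delta(W)+\delta(M/W),\qquad \delta(M^*)=-\delta(M).
\end{equation}
The same conventions apply to filtered representations, with dimension in place of length.

Choose $S$ so that $M$ and $k_\infty$ are unramified outside $S$. For $k\subset L\subset k_\infty$ put
\[\Sel_S(M/L)=\ker\Bigl(H^1(k_S/L,M)\rightarrow\prod_{w\mid p}H^1(L_w,M_w^-)\Bigr),\]
and set
\[s(M)=s(M/k_\infty)=\mu\bigl(\Sel_S(M/k_\infty)^\vee\bigr).\]
This does not depend on $S$, since local cohomology away from $p$ is negligible.

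Finally, $\Sel(A/k_\infty)$ is Greenberg's Selmer group \cite{greenberg89}. It consists of the classes in $H^1(k_\infty,A)$ which are unramified away from $p$ and vanish in $H^1(I_w,A/A_w^+)$ for $w\mid p$. Our results also hold for the strict Selmer group, in which inertia groups are replaced by decomposition groups.

\section{Results on residual Selmer groups}\label{s3}
Throughout this section $k_\infty$ is admissible. The first proposition collects standard facts. The use of finite layers to prove (2) follows Lim \cite{lim}.

\begin{Proposition}\label{basic}
Let $M$ be a filtered module and $W$ a submodule.
\begin{enumerate}
\item $s(W)\leq s(M)\leq s(W)+s(M/W)$.
\item $s(M)-s(M^*)=\delta(M)$.
\item If $s(M[\varpi])=0$, then $s(M)=0$.
\item For $X=\Sel(A/k_\infty)^\vee$, one has $\mu(X/\varpi^nX)=s(A[\varpi^n])$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) Let $\Sel'(W)$ be the preimage of $\Sel_S(M/k_\infty)$ in $H^1(k_S/k_\infty,W)$. The maps $W_w^-\to M_w^-$ are injective, so they have finite kernel on local $H^1$. Hence $\Sel'(W)/\Sel_S(W/k_\infty)$ is negligible. The sequence
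\[\Sel'(W)\rightarrow\Sel_S(M/k_\infty)\rightarrow\Sel_S((M/W)/k_\infty)\]
is exact, and its first map has finite kernel.

(2) Consider $\Sel_S(M/k_m)\to\Sel_S(M/k_\infty)^{G^{p^m}}$. By inflation-restriction, its kernel and cokernel are controlled by $H^1$ and $H^2$ of $G^{p^m}$ and by $H^1$ of its decomposition groups above $p$, with coefficients of bounded length. Each of these groups has bounded length, since $G^{p^m}$ is uniform of fixed dimension. Thus \eqref{growth} gives
\begin{equation}\label{layers}
\len\Sel_S(M/k_m)=\bigl(s(M)+o(1)\bigr)[k_m:k_0].
\end{equation}
Let $\mathcal L$ be the local conditions defining $\Sel_S(M/k_m)$. The Greenberg--Wiles formula \cite[8.7.9]{NSW} reads
\[\len H^1_{\mathcal L}(M)-\len H^1_{\mathcal L^\perp}(M^*)=\sum_w\bigl(\len\mathcal L_w-\len H^0(k_{m,w},M)\bigr)+O(1).\]
For $w\mid p$, the group $\mathcal L_w$ is the image of $H^1(k_{m,w},M_w^+)$. It has length $[k_{m,w}:\Q_p]\len M_w^++O(1)$, and $\mathcal L_w^\perp$ is the condition defining $\Sel_S(M^*/k_m)$. At the other primes above $S$, local cohomology has bounded length. The archimedean places of $k_0$ split in $k_m$. Divide by $[k_m:k_0]$ and let $m\to\infty$.

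(3) Multiplication by $\varpi$ embeds $M/M[\varpi]$ in $M$, and the induced map on $H^1$ has finite kernel. So a subgroup of finite index in $\Sel_S(M/k_\infty)[\varpi]$ lies in the image of $\Sel'(M[\varpi])$. Therefore $\Sel_S(M/k_\infty)[\varpi]$ is negligible, and so is $\Sel_S(M/k_\infty)$.

(4) The map $H^1(k_S/k_\infty,A[\varpi^n])\to H^1(k_S/k_\infty,A)[\varpi^n]$ is onto with finite kernel. For $w\mid p$, the map $H^1(k_{\infty,w},A[\varpi^n]_w^-)\to H^1(I_w,A/A_w^+)$ has finite kernel. The conditions away from $p$ are negligible. The claim follows, for either version of the Selmer group.
\end{proof}

For the rest of this section, $M$ is killed by $\varpi$ and tensor products are over $\F$. For a finite Galois module $N$ over $\F$, the Galois group acts diagonally on $N\otimes R$, by left multiplication on $R$. Its cohomology groups are right $R$-modules, and \emph{torsion} means $\Omega$-torsion. For any finite $\F[\G_v]$-module $N$,
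\begin{equation}\label{local}
H^0(k_v,N\otimes R)=0,\qquad H^1(k_v,N\otimes R)\text{ is torsion if }v\nmid p.
\end{equation}
The first assertion holds because the decomposition group is infinite and $g-1$ is injective on $R$ for $1\neq g\in G$. The second holds because, by local duality, the group is dual to a negligible module. Define the compact Selmer group
\[\cS(M)=\ker\Bigl(H^1(\G_{k,S},M\otimes R)\rightarrow\bigoplus_{v\mid p}H^1(k_v,M_v^-\otimes R)\Bigr).\]

For a profinite left $R$-module $Y$, let $\cZ(Y)$ be the group of tuples $(b,(y_v)_{v\mid p})$ in which $b$ is a continuous cocycle $\G_{k,S}\to M\otimes Y$, $y_v\in M_v^-\otimes Y$, and the image of $b|_{\G_v}$ is the coboundary of $y_v$. This functor is left exact, commutes with inverse limits and is finite on finite modules. Hence
\[\cZ(Y)=\Hom_R(P,Y)\]
for a compact $R$-module $P$, which is finitely generated by Nakayama's lemma.

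\begin{Lemma}\label{compact}
One has $\rank_\Omega P=\rank_\Omega\cZ(R)=s(M)+|\Delta|\dim M$ and $\rank_\Omega\cS(M)=s(M)$.
\end{Lemma}
\begin{proof}
Take $Y=\F[\Gal(k_m/k)]$. Then $\dim\cZ(Y)=\dim P_{G^{p^m}}$. By Shapiro's lemma, this also equals
\[\dim\Sel_S(M/k_m)+[k_m:k]\dim M+o([k_m:k]).\]
The rank of $P$ follows from \eqref{growth} and \eqref{layers}. The module $\cZ(R)\simeq\Hom_\Omega(P,\Omega)$ has the same rank. By \eqref{local}, there is an exact sequence $0\to M\otimes R\to\cZ(R)\to\cS(M)\to0$.
\end{proof}

Let $\tilde k_\infty\supset k_\infty$ be admissible, with associated objects marked by a tilde, and put $J=\Gal(\tilde k_\infty/k_\infty)$. For a finitely generated left or right $\tilde\Omega$-module $Y$,
\begin{equation}\label{rankineq}
\rank_{\tilde\Omega}Y\leq\rank_\Omega Y_J .
\end{equation}
Indeed, the image $J_m$ of $J$ in $\tilde G/\tilde G^{p^m}$ is a $p$-group, so $\dim Y_{\tilde G^{p^m}}\leq|J_m|\dim(Y_J)_{G^{p^m}}$ by Nakayama's lemma. Now apply \eqref{growth}.

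\begin{Proposition}\label{variation}
Let $M$ be killed by $\varpi$.
\begin{enumerate}
\item $s(M/\tilde k_\infty)\leq s(M/k_\infty)$.
\item If $\cK_\Sigma\neq0$, then $s(M/k(\alpha))=s(M/k(\cK_\Sigma))$ for almost all $\alpha\in\cK_\Sigma$.
\item If $J\simeq\Z_p$ and equality holds in (1), then $\cZ(\tilde R)\to\cZ(R)$ has torsion cokernel.
\end{enumerate}
\end{Proposition}
\begin{proof}
Use the same $S$ for both towers. The universal property gives $P=\tilde P_J$, so (1) follows from Lemma \ref{compact} and \eqref{rankineq}.

For (2), take $\tilde k_\infty=k(\cK_\Sigma)$. There is a free $\tilde\Omega$-submodule of $\tilde P$ whose quotient has finitely many generators, each killed by a nonzero $f\in\tilde\Omega$. Equality holds for $\alpha$ as soon as all these $f$ have nonzero image in $\Omega$. Write $f=\sum f_i(\gamma-1)^i$ with $f_i\in\F[[\tilde H]]$, where $\gamma$ generates $\Gamma$. It suffices to show that a nonzero $g\in\F[[\tilde H]]$ has nonzero image under almost all surjections $\tilde H\to\Z_p$.

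This condition is open. Let $h_1,\dots,h_d$ be a basis of $\tilde H$. Up to scaling and reordering, a surjection is given by substitutions $h_i=h_1^{e_i}$ with $e_i\in\Z_p$, for $i\geq2$. The last substitution kills $g$ only if the prime element $h_d-h_1^{e_d}$ divides $g$. By unique factorization, this happens for finitely many $e_d$. Induction on $d$ and Fubini's theorem give (2).

For (3), let $\tau$ generate $J$. Right multiplication by $\tau-1$ gives an exact sequence $0\to\tilde R\to\tilde R\to R\to0$ of left modules. So $\cZ(\tilde R)_J$ embeds in $\cZ(R)$. By \eqref{rankineq} and Lemma \ref{compact}, it has full rank.
\end{proof}

\section{On the skew field of a Kummer tower}\label{s4}
In this section $k_\infty=k(\alpha)$, so that $H\simeq\Z_p$. Let $D$ be the skew field of fractions of $\Omega$, and let
\[Q=R\otimes_\Omega D=\bigoplus_{t\in\Delta}tD\]
be the ring of fractions of $R$. Fix an open subgroup $G'\subset G$.

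\begin{Lemma}\label{centre}
If $t\in\Delta$ and $y\in tD$ commutes with $G'$, then $y\in\F$.
\end{Lemma}
\begin{proof}
Write $y=tx$ and assume $x\neq0$. Choose $1\neq\gamma\in G'\cap\Gamma$. It commutes with $t$, hence with $x$. Let $\mathbb L\subset D$ be the fraction field of $\F[[\Gamma]]$. We first show that $x\in\mathbb L$.

Put $\pi=\tau-1$, where $\tau$ generates $H$. Then $\pi\Omega=\Omega\pi$, the quotient $\Omega/\pi\Omega=\F[[\Gamma]]$ is a domain, and $\bigcap\pi^j\Omega=0$. So the $\pi$-adic order extends to a discrete valuation on $D$, and $\mathbb L$ maps isomorphically onto its residue field. Inverting $x$ if necessary, we obtain a unique convergent expansion $x=\sum_{j\geq0}\pi^jx_j$ with $x_j\in\mathbb L$.

Conjugation by $\gamma$ fixes $\mathbb L$ and sends $\pi$ to $(1+\pi)^{\theta(\gamma)}-1\in\F[[\pi]]$. Thus the commutative power series $f=\sum x_jZ^j\in\mathbb L[[Z]]$ is fixed by the substitution $Z\mapsto(1+Z)^{\theta(\gamma)}-1$. If $f$ were not constant, then $\mathbb L((Z))$ would be finite over $\mathbb L((f-x_0))$, and the substitution would have finite order. Its order is infinite, so $x\in\mathbb L$.

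Inverting $y$ if necessary, we may now assume that $y\in\F[[\Delta\times\Gamma]]$. View $y$ as a measure on $\cG$ and take $1\neq h\in G'\cap H$. Since $y=hyh^{-1}$, it is supported on $(\Delta\times\Gamma)\cap h(\Delta\times\Gamma)h^{-1}=\{1\}$.
\end{proof}

\begin{Lemma}\label{descent}
Let $N$ be a finite-dimensional $\F$-vector space. A right $Q$-submodule of $N\otimes Q$ which is stable under left multiplication by $G'$ has the form $W\otimes Q$, for a subspace $W\subset N$.
\end{Lemma}
\begin{proof}
Each $tD$ is a simple $(\F[G'],D)$-bimodule. A bimodule map $tD\to t'D$ is left multiplication by an element of $t't^{-1}D$ commuting with $G'$. By Lemma \ref{centre}, these bimodules are pairwise non-isomorphic and have endomorphism ring $\F$. So the submodule is $\bigoplus_tW_t\otimes tD$ for subspaces $W_t\subset N$. Stability under right multiplication by $\Delta$ makes the $W_t$ equal.
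\end{proof}

The next argument is in the spirit of Martindale's theory of generalized identities \cite{martindale}.

\begin{Lemma}\label{identity}
Let $a_0,c_i,d_i\in Q$. If $a_0h=\sum_{i=1}^nc_ih^{-1}d_i$ for all $h\in G'$, then $a_0=0$.
\end{Lemma}
\begin{proof}
We first claim that if $\sum_{i=1}^lx_ihy_i=0$ for all $h\in G'$, then $\sum x_i\otimes y_i=0$ in $Q\otimes_\F Q$. We may assume that the $y_i$ are linearly independent over $\F$. By Lemma \ref{descent}, the vectors $(hy_i)_i$ then generate the right module $Q^l$. The map $(u_i)\mapsto\sum x_iu_i$ vanishes on them, so all $x_i=0$.

Suppose that $a_0\neq0$ and take $n$ minimal. Then $n\geq1$, and both the $c_i$ and the $d_i$ are linearly independent over $\F$. For $g,h\in G'$,
\[\sum c_ig^{-1}h^{-1}d_i=a_0hg=\sum c_ih^{-1}d_ig.\]
By the claim, $\sum c_ig^{-1}\otimes d_i=\sum c_i\otimes d_ig$. So right multiplication by $G'$ preserves the finite set $\sum\F d_i$. Hence $d_1(g-1)=0$ for some $g\neq1$ in $G'$. This is impossible, as $g-1$ is invertible in $D$.
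\end{proof}

\begin{Lemma}\label{open}
Injectivity is an open condition on $\Omega$-linear maps between two given free right $\Omega$-modules of finite rank.
\end{Lemma}
\begin{proof}
If the matrix $\Phi$ is injective, then $\Psi\Phi=fI$ for some matrix $\Psi$ over $\Omega$ and some $f\neq0$. For $\Phi'$ near $\Phi$, all entries of $\Psi\Phi'-fI$ have larger order than $f$ for the maximal ideal of $\Omega$. This order is a valuation. Looking at a coordinate of least order shows that $\Psi\Phi'x\neq0$ when $x\neq0$.
\end{proof}

\section{Kummer towers with vanishing $\mu$-invariant}\label{s5}
\begin{Th}\label{vanishing}
Let $M$ be a filtered module killed by $\varpi$, with $\delta(W)\leq0$ for every submodule $W\subset M$. Then $s(M/k(\cK_\Sigma))=0$ for all sufficiently large $\Sigma$.
\end{Th}

By Proposition \ref{basic}, $s(M)\geq s(W)\geq\delta(W)$ over every admissible extension, so the hypothesis is necessary. The theorem will follow from the next result.

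\begin{Proposition}\label{drop}
Let $M$ be killed by $\varpi$. Suppose that over $k_\infty=k(\alpha)$ one has $s(M)>0$, $s(M^*)>0$, and $s(W)=0$ for every proper submodule $W$. Then there is a Kummer tower $\tilde k_\infty\supset k_\infty$ with $s(M/\tilde k_\infty)<s(M/k_\infty)$.
\end{Proposition}

We keep these hypotheses until the proposition is proved. Enlarge $S$ so that the $S$-class group of $k(\mu_p)$ is trivial. Let $\bar\theta$ and $\bar\chi$ be the reductions of $\theta$ and $\chi$, and put $\epsilon=\bar\chi\bar\theta^{-1}$. Set
\[\mathbb M=M\otimes R,\qquad C=R(\epsilon),\qquad \mathbb M'=\Hom_R(\mathbb M,C).\]
Here $\G_k$ acts on $C$ through the scalar $\epsilon$ only, and $\Hom_R$ refers to the right module structures. The involution $g\mapsto g^{-1}$ of $R$ identifies the Galois module $\mathbb M'$ with $M^*(\bar\theta^{-1})\otimes R$. Since $\bar\theta$ is trivial on $\G_{k_0}$, we have $s(M^*(\bar\theta^{-1}))=s(M^*)$. By Lemma \ref{compact}, there are non-torsion classes
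\[z\in\cS(M),\qquad z'\in\cS(M^*(\bar\theta^{-1}))\subset H^1(\G_{k,S},\mathbb M').\]

The class $z'$ defines an extension of right $R$-modules with $\G_{k,S}$-action
\begin{equation}\label{ext}
0\rightarrow C\rightarrow E\rightarrow\mathbb M\rightarrow0 .
\end{equation}
Write $E=C\oplus\mathbb M$, with $\sigma(c,x)=(\epsilon(\sigma)c+a(\sigma)x,\ \sigma x)$ and $a(\sigma)\in\mathbb M'$.

\begin{Lemma}\label{connecting}
The connecting map $H^1(k_v,\mathbb M)\to H^2(k_v,C)$ is zero if $v\nmid p$. If $v\mid p$, it kills the classes with trivial image in $H^1(k_v,M_v^-\otimes R)$. The same holds after twisting \eqref{ext} by $\bar\theta$. Moreover, $z$ lifts to $H^1(\G_{k,S},E)$.
\end{Lemma}
\begin{proof}
The target $H^2(k_v,\F(\epsilon))\otimes R$ is torsion-free, so the first assertion follows from \eqref{local}. For $v\mid p$, the classes in question come from $M_v^+\otimes R$. The local condition on $z'$ says that the pullback of \eqref{ext} to this submodule splits over $\G_v$. Neither argument is affected by a twist.

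The obstruction to lifting $z$ therefore lies in $\mathcal H\otimes R$, where $\mathcal H$ is the group of locally trivial classes in $H^2(\G_{k,S},\F(\epsilon))$. By Poitou--Tate duality, $\mathcal H$ is dual to the group of locally trivial classes in $H^1(\G_{k,S},\F(\bar\theta))$. Restriction to $k(\mu_p)$ embeds the latter in the group of homomorphisms from the $S$-class group to $\F$, which is zero.
\end{proof}

Fix a cocycle $\hat z=(c,b):\G_{k,S}\to C\oplus\mathbb M=E$ such that $b$ represents $z$. Let $\mathfrak m$ be a power of the product of the primes of $k(\mu_p)$ above $S$, so large that elements $\equiv1\bmod\mathfrak m$ are local $p$-th powers at all these primes. Let $\cU\subset\G_{k,S}$ be the open normal subgroup acting trivially on $M$ and on the ray class field of $k(\mu_p)$ modulo $\mathfrak m$. Let $G'\subset G$ be its image, and put $\cN=\ker(\cU\to G')$.

The group $\cN$ acts trivially on $\mathbb M$ and $C$. So $a$ and $b$ restrict to $\G_{k,S}$-equivariant homomorphisms on $\cN$, and $a|_\cN$ is the restriction of $z'$.

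\begin{Lemma}\label{span}
One has $a(\cN)\neq0$, and $b(\cN)$ generates $M\otimes Q$ as a right $Q$-module.
\end{Lemma}
\begin{proof}
Let $N$ be a finite $\F[\G_{k,S}/\cU]$-module. We claim that a cocycle $f$ with values in $N\otimes R$ which vanishes on $\cN$ has torsion class. The group $H'=G'\cap H$ is an infinite procyclic normal subgroup of $\G_{k,S}/\cN$. If $\tau$ generates it, then $\tau-1$ is bijective on $N\otimes Q$. So for some nonzero $\lambda\in\Omega$, the cocycle $f\lambda$ is cohomologous to one vanishing on $H'$. Such a cocycle takes values in $(N\otimes R)^{H'}=0$. This proves the claim. Applied to $z'$, it gives $a(\cN)\neq0$.

By Lemma \ref{descent}, $b(\cN)$ generates $W\otimes Q$ for a subspace $W\subset M$, which is Galois stable by equivariance. Apply the claim with $N=M/W$. It shows that some $z\lambda$ with $\lambda\neq0$ comes from a class in $H^1(\G_{k,S},W\otimes R)$, necessarily non-torsion. This class lies in $\cS(W)$, because $H^1(k_v,W_v^-\otimes R)\to H^1(k_v,M_v^-\otimes R)$ is injective by \eqref{local}. Hence $s(W)>0$, so $W=M$.
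\end{proof}

\begin{Lemma}\label{commutator}
Some $\nu\in\cN$ satisfies $a(\nu)=0$, $b(\nu)=0$ and $c(\nu)\neq0$.
\end{Lemma}
\begin{proof}
On $\cN$ we have $c(nm)=c(n)+c(m)+a(n)b(m)$. The commutator $\nu$ of $n$ and $m$ is killed by $a$ and $b$, and $c(\nu)=a(n)b(m)-a(m)b(n)$. Suppose that this always vanishes. Conjugating $m$ by an element of $\cU$ with image $h$ gives
\[a(n)\bigl(h\,b(m)\bigr)=a(m)\bigl(h^{-1}b(n)\bigr)\qquad(h\in G').\]
By Lemma \ref{span}, we can choose $n\in\cN$ and $e\in M$ with $a_0=a(n)(e\otimes1)\neq0$, and write $e\otimes1=\sum_jb(m_j)u_j$ with $u_j\in Q$. Then for all $h\in G'$,
\[a_0h=a(n)(e\otimes h)=\sum_ja(m_j)\bigl(h^{-1}b(n)\bigr)u_j.\]
In a basis of $M$, the right side takes the form $\sum c_ih^{-1}d_i$ with $c_i,d_i$ independent of $h$. This contradicts Lemma \ref{identity}.
\end{proof}

\begin{Lemma}\label{prime}
There is a prime $\ell\notin S$ of $k$, with Frobenius in $\cU$, such that $\hat z$ is non-torsion in $H^1(k_\ell,E)$.
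\end{Lemma}
\begin{proof}
For $\sigma\in\cU$, consider the $\Omega$-linear map
\[\Phi_\sigma:\mathbb M\oplus\Omega\rightarrow E,\qquad(x,\lambda)\mapsto(\sigma-1)(0,x)+\hat z(\sigma)\lambda .\]
Suppose that $\sigma$ has image $g\neq1$ in $G'$. Then $\Phi_\sigma$ is injective exactly when
\[c(\sigma)-a(\sigma)(g-1)^{-1}b(\sigma)\neq0\quad\text{in }Q.\]
Replacing $\sigma$ by $\nu\sigma$, with $\nu$ as in Lemma \ref{commutator}, adds $c(\nu)$ to this element. So $\Phi_\sigma$ is injective for some $\sigma\in\cU$. By Lemma \ref{open} and Chebotarev's theorem, we may take $\sigma$ to be a Frobenius element at a prime $\ell\notin S$. Since $\sigma$ acts trivially on $C$, injectivity gives $\hat z(\sigma)\lambda\notin(\sigma-1)E$ for all $\lambda\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{drop}]
Take $\ell$ as in Lemma \ref{prime}. It splits completely in $k(\mu_p)$, and a prime above it has a generator $\equiv1\bmod\mathfrak m$. Over $k(\mu_p)$ we have $\theta=\chi$, so the Kummer class of this generator has a corestriction
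\[\beta\in H^1(\G_{k,S\cup\{\ell\}},\Z_p(\theta)).\]
Its reduction $\bar\beta$ is locally trivial at every $v\in S$ and ramified at $\ell$. Let $\tilde k_\infty$ be the Kummer tower cut out by $\alpha$ and $\beta$. Since $\alpha$ is unramified at $\ell$, we have $\Gal(\tilde k_\infty/k_\infty)\simeq\Z_p$. Let
\[0\rightarrow\F(\bar\theta)\rightarrow U\rightarrow\F\rightarrow0\]
be the extension with class $\bar\beta$. The Galois action on $U$ factors through $\tilde\cG$. If $u\in U$ lifts $1$, then $1\mapsto u\otimes1$ defines a map of left $\tilde R$-modules $\tilde R\to U\otimes R$ lifting $\tilde R\to R$.

Suppose that $s(M/\tilde k_\infty)=s(M/k_\infty)$, and apply Proposition \ref{variation}(3) with the set $S\cup\{\ell\}$. After multiplying $\hat z$ by a nonzero element of $\Omega$, the cocycle $b$ lifts to $\cZ(\tilde R)$. It therefore lifts to a cocycle $\tilde b$ with values in $U\otimes\mathbb M$, whose image in $H^1(k_v,U\otimes M_v^-\otimes R)$ is zero for $v\mid p$. Consider the exact sequence
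\begin{equation}\label{fibre}
0\rightarrow C(\bar\theta)\rightarrow U\otimes E\rightarrow E\times_{\mathbb M}(U\otimes\mathbb M)\rightarrow0 .
\end{equation}
The pair $(\hat z,\tilde b)$ is a cocycle with values in the last term. Since $\epsilon\bar\theta=\bar\chi$, its image under the connecting map is a class
\[\xi\in H^2(\G_{k,S\cup\{\ell\}},\F(\bar\chi))\otimes R .\]
The local invariants of $\xi$ lie in $R$, and their sum is zero by global reciprocity. We compute them.

Let $v\in S$. Over $\G_v$ we have $U\simeq\F\oplus\F(\bar\theta)$, so $\tilde b=(b,y)$ for a cocycle $y$ with values in $\mathbb M(\bar\theta)$. It satisfies the local condition if $v\mid p$. The class $\xi_v$ is the image of $y$ under the connecting map of the twist of \eqref{ext} by $\bar\theta$. Thus $\xi_v=0$ by Lemma \ref{connecting}.

On $\G_\ell$, the characters $\bar\theta$ and $\epsilon$ are trivial. By \eqref{local}, there is $\lambda\neq0$ in $\Omega$ such that $\tilde b\lambda|_{\G_\ell}$ is the coboundary of some $\tilde x\in U\otimes\mathbb M$. Let $x\in\mathbb M$ be the image of $\tilde x$. Subtracting the coboundary of $((0,x),\tilde x)$ turns $(\hat z,\tilde b)\lambda$ into $((c',0),0)$, where $c':\G_\ell\to C$ is a homomorphism. It is unramified because $E$ and $\hat z$ are unramified at $\ell$, and it is nonzero by Lemma \ref{prime}. Comparing \eqref{fibre} with its subsequence $0\to C\to U\otimes C\to C\to0$ gives
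\[\xi_\ell\lambda=\bar\beta\cup c'.\]
By local duality, a ramified character pairs nontrivially with a nonzero unramified one. So $\xi_\ell\neq0$.

Thus $\xi$ has exactly one nonzero local invariant, a contradiction. By Proposition \ref{variation}(1), we conclude that $s(M/\tilde k_\infty)<s(M/k_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
We use induction on $\dim M$. By Proposition \ref{variation}(1), the integers $s(M/k(\cK_\Sigma))$ do not increase with $\Sigma$. Let $s_0$ be their minimum. The proper submodules of $M$ are finite in number and satisfy the hypothesis. Also $\cK_\Sigma\neq0$ for large $\Sigma$, as the construction of $\beta$ shows. By induction and Proposition \ref{variation}(2), there is an $\alpha$ with $s(M/k(\alpha))=s_0$ and $s(W/k(\alpha))=0$ for all proper $W$.

If $s_0>0$, then $s(M^*/k(\alpha))=s_0-\delta(M)>0$. Proposition \ref{drop} then gives a Kummer tower over which $s(M)<s_0$. This tower lies in some $k(\cK_\Sigma)$, which contradicts the choice of $s_0$.
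\end{proof}

\section{Determination of the refined $\mu$-invariants}\label{s6}
\begin{proof}[Proof of Theorem \ref{main}(1)]
By the Hermite--Minkowski theorem, there are finitely many filtered $\F$-modules of dimension at most $r$ which are unramified outside $S_0$. Choose $\Sigma_0$ with $\cK_{\Sigma_0}\neq0$, so large that the conclusion of Theorem \ref{vanishing} holds for all those which satisfy its hypothesis. By Proposition \ref{variation}, for $\Sigma\supset\Sigma_0$ and almost all $\alpha\in\cK_\Sigma$, these modules have $s=0$ over every admissible $k_\infty\supset k(\alpha)$. Fix such an extension.

Let $M=A[\varpi^n]$, and let $W\subset M$ satisfy $\delta(W)=\delta_n(A)$. By \eqref{additive}, every submodule of $M/W$ has $\delta\leq0$. Every quotient of $W$ has $\delta\geq0$, so every submodule of $W^*$ has $\delta\leq0$. Thus $(M/W)[\varpi]$ and $W^*[\varpi]$ are among the modules above. Proposition \ref{basic} now gives $s(M/W)=s(W^*)=0$, and then
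\[\mu(X/\varpi^nX)=s(M)=s(W)=\delta(W)=\delta_n(A).\]
The remaining assertions follow from \eqref{structure}.
\end{proof}

Part (2) is an analogue of Langton's theorem on semistable reduction \cite{langton}. Put $\rho=\rank_\Lambda X$. By part (1), $\delta_n(A)\geq n\rho$ for all $n$, and $\delta_n(A)=n\rho+\mu(X)$ for large $n$.

\begin{Lemma}\label{slope}
The integer $\rho$ is the maximum of $\delta(V')$ over the subrepresentations $V'\subset V$.
\end{Lemma}
\begin{proof}
If $A'\subset A$ is the image of $V'$, then $\delta(A'[\varpi^n])=n\delta(V')+O(1)$. So $\delta(V')\leq\rho$.

Conversely, fix $m$, and for large $N$ take $W\subset A[\varpi^{mN}]$ with $\delta(W)\geq mN\rho$. For $0\leq j<N$, multiplication by $\varpi^{jm}$ maps $W[\varpi^{(j+1)m}]/W[\varpi^{jm}]$ isomorphically onto a submodule $W_j\subset A[\varpi^m]$. It sends plus parts into plus parts, so $\delta(W)\leq\sum_j\delta(W_j)$. All but at most $r$ of the $W_j$ are free over $\cO/\varpi^m$, and the integers $\delta(W_j)$ are bounded independently of $N$. Hence some free submodule $W'\subset A[\varpi^m]$ has $\delta(W')\geq m\rho$.

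Since $W'$ is free, $i\mapsto\delta(W'[\varpi^i])$ is concave for $0\leq i\leq m$. So $\delta(W'[\varpi^i])\geq i\rho$. As $m$ varies, such submodules form an inverse system of finite nonempty sets. The union of a compatible sequence is the image of a subrepresentation $V'$, and $\delta(V')\geq\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose first that $\rho=0$. Then $\delta$ attains a maximum at some finite $W\subset A$. Every finite submodule of $A/W$ has $\delta\leq0$, so the corresponding lattice has $\mu=0$.

In general, choose $V'$ with $\delta(V')=\rho$ and put $V''=V/V'$. All subrepresentations of $V''$ and of $(V')^*$ have $\delta\leq0$, so the first case applies to both. We obtain a lattice $T''\subset V''$ such that $\delta\leq0$ on the finite submodules of $A''=V''/T''$. By duality we also obtain a lattice $T'\subset V'$ such that, with $A'=V'/T'$, every submodule of $A'[\varpi^n]$ has $\delta\leq\delta(A'[\varpi^n])=n\rho$.

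Choose a stable lattice $T_0\subset V$ with image $T''$, and put $T=T_0+\varpi^{-j}T'$. For large $j$, we have $T\cap V'=\varpi^{-j}T'$, and $T\cap V_v^+$ maps onto $T''\cap (V'')_v^+$ for all $v\mid p$. For $A=V/T$, this gives an exact sequence $0\to A'\to A\to A''\to0$ with $A'\cap A_v^+=(A')_v^+$. If $W\subset A[\varpi^n]$ has image $W''$ in $A''$, then
\[\delta(W)\leq\delta(W\cap A')+\delta(W'')\leq n\rho .\]
By Lemma \ref{slope}, $\rho$ does not depend on the lattice. So $\mu(X)=0$ for $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{abelian}]
The completions of $k_\infty$ above $p$ are deeply ramified. By \cite[Proposition 4.3]{CG}, the classical Selmer group is therefore the strict Selmer group of $B[p^\infty]$ for a canonical filtration on $V_pB$. In the case of good reduction, $A_v^+$ is the torsion of the formal group. Lattices in $V_pB$ correspond to isogenous abelian varieties, so the first assertion is Theorem \ref{main}(2).

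Now let $\theta=\chi$ and let $B$ have good ordinary reduction above $p$. For a finite submodule $W\subset B[p^\infty]$, the connected part of its closure at $v\mid p$ is multiplicative, of order $|W\cap A_v^+|$. Faltings' isogeny formula \cite[Lemma 5]{faltings83} thus reads
\[h(B/W)=h(B)+\frac12\log|W|-\sum_{v\mid p}\frac{[k_v:\Q_p]}{[k:\Q]}\log|W\cap A_v^+|.\]
As $k_0$ is totally imaginary, this says $\delta(W)\log p=[k_0:\Q](h(B)-h(B/W))$. The $k$-isogeny class of $B$ is finite \cite{faltings83}, so $\delta$ is bounded. Apply Theorem \ref{main}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{forms}]
The representation $V$ is irreducible and odd. Hence $n$ is finite and $\delta(A[\varpi])=0$. Dividing a submodule of $A[\varpi^j]$ by the largest $A[\varpi^a]$ that it contains gives a cyclic submodule with the same $\delta$. So it suffices to consider cyclic $W\subset A[\varpi^j]$. All $\cO$-submodules of such a $W$ are Galois stable, so $W\cap A^+=A^+[\varpi^i]$ with $i\leq\min(j,n)$.

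Let $\theta=\chi\omega^{-1}$. Then $\delta(W)=i$ if $W$ is odd, and $\delta(W)=i-\len W\leq0$ if $W$ is even. Thus $\delta_j(A)=\min(j,n)$ in the aligned case, and $\delta_j(A)=0$ otherwise.

Let $\theta=\chi$. Then $\delta(W)=(p-1)(i-\frac12\len W)$, so $\delta_j(A)=\frac{p-1}{2}\min(j,n)$. In both cases Theorem \ref{main}(1) gives the result.
\end{proof}

\section{Examples}\label{s7}
In both examples, $k_\infty$ is as in Theorem \ref{main}.

\begin{Example}
Take $k=\Q$, $p=5$ and the curves with Cremona labels $11a3$, $11a1$ and $11a2$. The integer $n$ of Corollary \ref{forms} is $0$, $1$ and $2$ respectively. For $\theta=\chi\omega^{-1}$ the $\mu$-invariants are $0,1,2$, which agree with the cyclotomic values recorded in \cite[section 7]{raysujatha}. For $\theta=\chi$ they are $0,2,4$. This matches Corollary \ref{abelian}, since consecutive curves differ in Faltings height by $\frac12\log5$.
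\end{Example}

\begin{Example}
Let $k$ be totally real and $\theta=\chi\omega^{-1}$. Let $V$ be irreducible, two-dimensional and totally odd, with each $V_v^+$ a line. For instance, $V$ may come from an ordinary Hilbert cusp form. Then $\delta(A[\varpi])=0$, and again only cyclic submodules matter. If $A[\varpi]$ is irreducible, then $X$ is torsion and $\mu(X)=0$.

Suppose instead that $A[\varpi]$ is a nonsplit extension whose submodule is totally odd. Every cyclic Galois submodule of $A$ lies in the $(-1)$-eigenspace of each complex conjugation. These submodules therefore form a chain, which is finite because $V$ is irreducible. Let $W$ be the largest and put $a_v=\len(W\cap A_v^+)$. Then $\delta_j(A)=\sum_v[k_v:\Q_p]\min(j,a_v)$. So $X$ is torsion, and $X[\varpi^\infty]$ is pseudo-isomorphic to
\[\bigoplus_{v\mid p}(\Lambda/\varpi^{a_v})^{[k_v:\Q_p]}.\]
Each prime above $p$ thus contributes its own degree of alignment.
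\end{Example}

\end{document}
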